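\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\whp}{\textbf{whp}}
\newcommand{\e}{\epsilon}
\newcommand{\AR}{\mathcal{AR}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title{The anti-Ramsey hitting time for Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An adversary colors the edges of a random graph, using each color at most $k$ times, and tries to avoid a Hamilton cycle whose edges all have different colors. For constant $k$, Cooper and Frieze found the threshold at which this becomes impossible. Frieze asked what happens when $k$ grows, and what changes when the coloring is also locally bounded or proper.

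We give an exact answer in a range that extends beyond $k=\log n$. With high probability, the adversary loses at the very step of the random graph process at which a simple degree obstruction disappears. This holds for arbitrary colorings when $k\le c\log n$, for all $k=O(\log n)$ when each color appears $o(\log n)$ times at each vertex, and for proper colorings when $k\le(\log n)^{1+c}$. At the top of this range the cycle may have to use almost all of the colors.
\end{abstract}

\section{Introduction}

The random graph process $G_0,G_1,G_2,\ldots$ adds the edges of $K_n$ one at a time in uniformly random order. Its Hamiltonicity is governed by its smallest degrees. Koml\'os and Szemer\'edi \cite{KS} located the threshold, and Bollob\'as \cite{Bol} and Ajtai, Koml\'os and Szemer\'edi \cite{AKS} showed that \whp\footnote{That is, with probability tending to 1 as $n\to\infty$.} a Hamilton cycle appears at the step when the minimum degree reaches two. In an edge-colored graph one can ask for a \emph{rainbow} Hamilton cycle, in which no color is repeated. For random colors, see \cite{FL,FK}. Here the colors are chosen by an adversary who sees the whole graph.

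Call a coloring \emph{$(k,\ell)$-bounded} if each color appears on at most $k$ edges, and at most $\ell$ times at each vertex. Thus $\ell=k$ imposes no local restriction, and $\ell=1$ means that the coloring is proper. Let $\AR_{k,\ell}$ be the class of graphs that have a rainbow Hamilton cycle in every $(k,\ell)$-bounded coloring, and write $\AR_k=\AR_{k,k}$. Albert, Frieze and Reed \cite{AFR} proved that $K_n\in\AR_k$ when $k$ is a small multiple of $n$. For locally bounded colorings of dense quasirandom graphs, Kim, K\"uhn, Kupavskii and Osthus \cite{KKKO} obtained the asymptotically optimal value of $k$. For sparse random graphs, the basic result is due to Cooper and Frieze.

\begin{theorem*}
(See \cite{CF}.) Fix $k$, and let $m=\frac n2(\log n+(2k-1)\log\log n+c_n)$. The probability that $G_m\in\AR_k$ tends to $0$ if $c_n\to-\infty$, and to $1$ if $c_n\to\infty$.
\end{theorem*}

For growing $k$, Krivelevich, Lee and Sudakov \cite{KLS} showed that $G_{n,p}\in\AR_{\mu np}$ \whp\ when $np\gg\log n$, where $\mu$ is a small constant. Aigner-Horev, Hefetz and Person \cite{AHP} recently proved a resilient version, for $np$ at least a large multiple of $\log n$. These results give the order of magnitude of the threshold, but not its leading constant. In his bibliography \cite{Fr}, Frieze poses the problem of removing the restriction $k=O(1)$ from the theorem above, and of treating local bounds and proper colorings.

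A Hamilton cycle has $2|T|$ edges meeting any independent set $T$, so the adversary wins if the edges at $T$ can be colored with $2|T|-1$ colors. Accordingly, a \emph{$(k,\ell)$-bottleneck} is a nonempty independent set $T$ such that
\begin{equation}\label{eq:bottleneck}
\sum_{v\in T}\deg(v)\le k(2|T|-1)
\qquad\text{and}\qquad
\max_{v\in T}\deg(v)\le \ell(2|T|-1).
\end{equation}
We prove that this is the only obstruction.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that \whp\ the following holds simultaneously for all $m$ and all integers $1\le\ell\le k$ satisfying
\begin{equation}\label{eq:range}
\ell\left(1+\frac{k}{\log n}\right)^{C}\le\frac{\log n}{C}.
\end{equation}
The graph $G_m$ belongs to $\AR_{k,\ell}$ if and only if it has no $(k,\ell)$-bottleneck.
\end{theorem}

\begin{corollary}\label{cor:main}
There is a constant $c>0$ with the following properties.
\begin{description}
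\item[(a)] If $k\le c\log n$, then \whp\ the process enters $\AR_k$ at the first step at which $\sum_v\max\{0,\,2k-\deg(v)\}<k$.
\item[(b)] If $k=O(\log n)$ and $\ell=o(\log n)$, or if $k\le(\log n)^{1+c}$ and $\ell=1$, then \whp\ the process enters $\AR_{k,\ell}$ at the first step at which it has no $(k,\ell)$-bottleneck.
\end{description}
\end{corollary}

The position of the threshold can be read off from the degrees. There is no bottleneck once the minimum degree is $2k$. There is one as long as $2k^2$ vertices have degree below $2k$, since $k$ of them are then independent. So if $k/\log n\to\kappa$ and \eqref{eq:range} holds, the usual binomial tail estimates give a sharp threshold at $m\sim\frac\lambda2n\log n$, where $\lambda>2\kappa$ solves
\[
\lambda-2\kappa-2\kappa\log\frac{\lambda}{2\kappa}=1,
\]
and $\lambda=1$ when $\kappa=0$. If $k\gg\log n$, the threshold is $m\sim kn$, and the adversary may use only $(1+o(1))n$ colors. The proof must therefore cope with a shortage of colors everywhere, and with vertices of low degree that have no colors to spare at all.

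We do not settle every case of Frieze's problem. Condition \eqref{eq:range} excludes colorings with no local bound once $k$ exceeds a small multiple of $\log n$, and it excludes all $k$ above $(\log n)^{1+1/C}$.

Section \ref{sec:easy} proves the easy direction of Theorem \ref{thm:main}. Section \ref{sec:overview} breaks the other direction into lemmas, which are proved in Section \ref{sec:proofs}, and Section \ref{sec:end} discusses the remaining cases. We write $N(Y)$ for the set of vertices with a neighbor in $Y$, and $N[Y]=Y\cup N(Y)$. The number of edges inside $X$ is $e(X)$, and the number between disjoint sets $A$ and $B$ is $e(A,B)$. A graph is \emph{$h$-joined} if $e(A,B)>0$ for all disjoint $A,B$ of size at least $h$. Logarithms are natural, and $n$ is always large.

\section{Bottlenecks and bounded colorings}\label{sec:easy}

The following lemma is an instance of de Werra's theorem on balanced colorings of bipartite graphs \cite{dW}. We include the short argument.

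\begin{lemma}\label{lem:necessary}
A graph with a $(k,\ell)$-bottleneck does not belong to $\AR_{k,\ell}$.
\end{lemma}

\begin{proof}
Let $T$ be a bottleneck and $q=2|T|-1$. The edges meeting $T$ form a bipartite graph, in which the vertices outside $T$ have degree at most $q$. Split each vertex of $T$ into at most $\ell$ vertices of degree at most $q$. By K\H{o}nig's theorem, the resulting graph has a proper edge-coloring with $q$ colors.

If two color classes differ in size by at least two, we can reduce the difference by exchanging their colors along an alternating path. So we may assume that all classes differ in size by at most one, and then each has at most $k$ edges. Undo the splitting, and give every other edge a new color of its own. This coloring is $(k,\ell)$-bounded, and every Hamilton cycle repeats a color among its $q+1$ edges at $T$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: high level description}\label{sec:overview}

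\subsection{Typical graphs}

The adversary moves last, so we first record everything that we need from the random graph. The rest of the argument applies to a fixed graph with a fixed coloring. For $\log n-\sqrt{\log n}\le d\le(\log n)^{1.1}$, put
\[
\e=\frac1{300}\sqrt{\frac{\log n}{d}}.
\]
A vertex is \emph{normal} if its degree is within $d^{3/4}$ of $d$, and \emph{abnormal} otherwise.

\begin{definition}
A graph on $V=[n]$ is \emph{$d$-typical} if there are reals $a\ge0$ and $b$, with $a+\e d\le b\le d$, such that the following hold. Vertices of degree at most $b$ are called \emph{low}.
\begin{description}
\item[(P1)] All degrees are at most $10d$. At most $n/d^{10}$ vertices are abnormal, and every vertex has at most $d^{2/3}$ abnormal neighbors.
\item[(P2)] At least $\log^5n$ vertices have degree at most $a$, and all degrees are at least $a-d^{2/3}$.
\item[(P3)] At most $n^{0.2}$ vertices are low. No path of length at most $4$ joins two low vertices, and no cycle of length at most $4$ contains one.
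\item[(P4)] Every set $X$ has $e(X)\le4|X|\max\{1,d\sqrt{|X|/n}\}$. If $|X|\le\sqrt n$, then $e(X)\le1.1|X|$.
\item[(P5)] All disjoint sets $A,B$ have $\big|e(A,B)-d|A||B|/n\big|\le10n\sqrt d$.
\end{description}
\end{definition}

Give the edges of $K_n$ independent uniform labels in $[0,n]$, and let $G(d)$ consist of the edges with label at most $d$. Then $G(d)$ is distributed as $G_{n,d/n}$, and it runs through the random graph process as $d$ increases. The \emph{grid} is the set of numbers $\log n-\sqrt{\log n}+j$, for $j=0,1,2,\ldots$, that are at most $(\log n)^{1.1}$.

\begin{lemma}\label{lem:typical}
With high probability, for every $d$ in the grid, every graph $G$ with $G(d)\subseteq G\subseteq G(d+1)$ is $d$-typical.
\end{lemma}

If a typical graph has no $(k,\ell)$-bottleneck, where $k\le\log^2n$, then
\begin{equation}\label{eq:ka}
2k\le a\le(1-\e)b.
\end{equation}
Indeed, if $2k>a$, then the vertices given by (P2) have degree at most $2k-1$. They are independent by (P3), and any $k$ of them form a bottleneck. The second inequality follows from $a+\e d\le b\le d$.

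\subsection{Parameters}

Two constants come from results quoted in Section \ref{sec:proofs}: a small $\alpha\le1/100$ from Theorem \ref{thm:DP}, and a large integer $C_0$ from Theorem \ref{thm:expander}. Let $C_1$ be sufficiently large in terms of these. Let $D$ be the least power of two with $D\ge\e^{-C_1}$, and put
\[
\xi=D^{-1/20},\qquad L=\lfloor D^{\alpha/3}\rfloor,\qquad h=\lceil nL^{-3/2}\rceil.
\]
Since $\e<1/299$, our choice of $C_1$ makes $D$ and $L$ as large as we wish, and makes $1/\e$ smaller than any fixed positive power of $L$ that we need. Implied constants never depend on $C_1$. When $d=O(\log n)$, the number $D$ is bounded.

\begin{proposition}\label{prop:main}
Let $G$ be $d$-typical, let $k\le\log^2n$, and suppose that $\ell D^{10}\le d$. If $G$ has no $(k,\ell)$-bottleneck, then $G\in\AR_{k,\ell}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}]
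With high probability, Lemma \ref{lem:typical} applies, the graph $G(\log n-\sqrt{\log n})$ has an isolated vertex, and $G(d)$ has minimum degree at least $d/2$ for every grid point $d\ge100\log n$. Assume these events, and let $k,\ell$ satisfy \eqref{eq:range} with $C$ large in terms of $C_1$. Then $k\le(\log n)^{1.05}$. Let $d^*$ be the first grid point above $100(k+\log n)$. For $d\le d^*$ we have $1/\e\le3100\sqrt{1+k/\log n}$, so \eqref{eq:range} gives $\ell D^{10}\le d$.

Before the first grid point, an isolated vertex is a bottleneck. From there up to $G(d^*)$, the theorem follows from Lemma \ref{lem:necessary} and Proposition \ref{prop:main}. The graph $G(d^*)$ has minimum degree at least $2k$, so it has no bottleneck and belongs to $\AR_{k,\ell}$. Both properties are preserved when edges are added. This proves the theorem.

All cases of the corollary satisfy \eqref{eq:range} with $c=1/(2C)$, so only the form of the criterion in (a) needs checking. When $\ell=k$, the first inequality in \eqref{eq:bottleneck} implies the second. If the sum in (a) is less than $k$, no set satisfies the first inequality. Conversely, in a typical graph with no bottleneck, the vertices of degree below $2k$ are low by \eqref{eq:ka}, and hence independent. Since they do not form a bottleneck, the sum is less than $k$. After $G(d^*)$ the sum is zero.
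\end{proof}

\subsection{Main steps}

From now on, $G$ is as in Proposition \ref{prop:main}, it has no bottleneck, and a $(k,\ell)$-bounded coloring is fixed. We will use $\ell\le d/D^{10}$, $d\ge D^{10}$ and $b\ge\e d$ without comment.

We begin by enlarging the set of low vertices to a set $S$ that has little influence on any other vertex. Closing up a set of exceptional vertices in this way, and covering it by paths in advance, is a device used by Frieze and Loh \cite{FL}. Here the closure must take colors into account as well as neighbors. Let $n_c$ be the number of edges of color $c$ that meet $S$, and call $c$ \emph{heavy} if $n_c\ge(1-2\xi^2)k$.

Each $v\in S$ will \emph{own} a set $E_v$ of edges at $v$. The other end of an edge in $E_v$ is its \emph{head}. A \emph{selection} is a rainbow set consisting of two edges from each $E_v$. A \emph{fractional selection} is a nonnegative weighting of the owned edges in which each $E_v$ has total weight $2$, and each color $c$ has total weight $y_c\le1$.

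\begin{lemma}\label{lem:S}
There is a linearly ordered set $S$ of at most $2n^{0.2}$ vertices, containing all low vertices, and there are sets $E_v$ for $v\in S$, with the following properties.
\begin{description}
\item[(S1)] Every vertex outside $S$ has fewer than $10$ neighbors in $N[S]$, and fewer than $\xi b$ edges of heavy colors.
\item[(S2)] No vertex is the head of two owned edges. The head of an edge in $E_v$ is either outside $S$ or later than $v$.
\item[(S3)] There is a fractional selection with dyadic rational weights for which the numbers $z_c=\max\{0,y_c-n_c/k\}$ satisfy $\sum_cz_c\le2+2d^{2/3}/\ell$.
\end{description}
\end{lemma}

An arbitrary selection might take all the colors that some other vertex sees. We therefore round the fractional selection together with a weighting of the rest of the graph. This leaves a sparse, nearly regular graph with more colors than vertices.

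\begin{lemma}\label{lem:H}
The graph $G$ contains a rainbow family $\cQ$ of disjoint paths whose set of interior vertices is $S$ and whose endpoints lie in $N[S]\setminus S$. It also contains a graph $H$ on $V\setminus S$ that shares no color with $\cQ$ and has the following properties.
\begin{description}
\item[(H1)] All degrees of $H$ are $(1+O(\xi))D$.
\item[(H2)] Each color appears at most $(1-\e/3)D/2$ times in $H$, and at most $D^{2/3}$ times at each vertex.
\item[(H3)] All disjoint $A,B\subseteq V\setminus S$ have $\big|e_H(A,B)-D|A||B|/n\big|\le D^{2/3}n$.
\item[(H4)] Every $X\subseteq V\setminus S$ has $e_H(X)\le|X|\big(21+100D(|X|/n)^{1/4}\big)$.
\end{description}
\end{lemma}

The spare colors pay for a rainbow expander on a small set $U$. All other vertices are covered by paths that end in $U$.

\begin{lemma}\label{lem:paths}
There are sets $W\subseteq U\subset V$ with $|W|\ge n/(3L)$, a nonempty family $\cP$ of disjoint paths in $G$, and a graph $\Gamma\subseteq G$ on $U$, such that:
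\begin{description}
\item[(i)] $\cP\cup\Gamma$ is rainbow;
\item[(ii)] the set of interior vertices of $\cP$ is $V\setminus U$, and its endpoints lie in $U\setminus W$;
\item[(iii)] $\Gamma$ is $h$-joined, and $|N_\Gamma(Y)\cap W|\ge(C_0+2)|Y|$ for every $Y\subseteq U$ with $|Y|\le2h$.
\end{description}
\end{lemma}

Colors play no part in the last step.

\begin{lemma}\label{lem:link}
The graph $\cP\cup\Gamma$ contains a Hamilton cycle of $G$.
\end{lemma}

This cycle is rainbow by (i), which proves Proposition \ref{prop:main}.

\section{Proofs of intermediate lemmas}\label{sec:proofs}

We use the inequalities of Chernoff, Hoeffding and McDiarmid in their standard forms. We also need the local lemma, together with a bound on the conditioned distribution.

\begin{lemma}\label{lem:LLL}
(See \cite{HSS}.) Consider a finite family of bad events determined by independent random variables. Suppose that each has probability at most $p\le1/4$, and shares variables with at most $1/(4p)$ others. Then the event $\mathcal G$ that none occurs has positive probability. If $Y\ge0$ is determined by variables that are involved in at most $N$ bad events altogether, then $\mathbb E[Y\mid\mathcal G]\le e^{4pN}\,\mathbb E[Y]$.
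\end{lemma}

\subsection{Proof of Lemma \ref{lem:typical}}

It suffices to show that a fixed grid point $d$ fails with probability $o(\log^{-2}n)$. For $0\le x\le d$, let $I(x)=\int_x^d\log(d/t)\,dt$. This function decreases from $d$ to $0$, and
\[
\frac{(d-x)^2}{2d}\le I(x)\le\frac{(d-x)^2}{d}.
\]
For $n'=n-O(1)$ and $d'\in\{d,d+1\}$, the Chernoff bound and Stirling's formula give
\begin{equation}\label{eq:tail}
\mathbb P[\mathrm{Bin}(n',d'/n)\le x]=e^{-I(x)+O(\log d)}.
\end{equation}
Define $a$ and $b$ by $I(a)=\log n-\sqrt{\log n}$ and $I(b)=0.9\log n$. Then $d-a\ge0.99\sqrt{d\log n}$. If $t=a+u(d-a)$ with $0<u\le1$, concavity of the logarithm gives $\log(d/t)\le(1-a/d)\log(1/u)$. Hence
\[
I(a)-I\Big(a+\frac{d-a}{200}\Big)\le\frac{(d-a)^2}{d}\cdot\frac{1+\log200}{200}\le0.07\,I(a).
\]
It follows that $b\ge a+(d-a)/200\ge a+\e d$.

\emph{(P1).} The bound on the maximum degree follows from the Chernoff bound. A vertex that is abnormal in $G$ has degree below $d-d^{3/4}$ in $G(d)$, or above $d+d^{3/4}$ in $G(d+1)$. This has probability at most $e^{-\sqrt d/4}$, so Markov's inequality bounds the number of abnormal vertices. Now let $t=\lceil d^{2/3}\rceil$. If $t$ given neighbors of $v$ are abnormal, then each has a deviation of at least $0.99d^{3/4}$ in its number of edges to the other $n-t-1$ vertices. These events are independent. So some vertex has $t$ abnormal neighbors with probability at most $n(d+1)^te^{-t\sqrt d/4}=o(1/n)$.

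\emph{(P2).} By \eqref{eq:tail}, the number of vertices of degree at most $a$ in $G(d+1)$ has mean $\mu=e^{(1+o(1))\sqrt{\log n}}$. Its variance is at most $\mu+O(d/n)\mu^2$, so Chebyshev's inequality gives the first claim. For the second, we may assume that $a>d^{2/3}$. Then
\[
I(a-d^{2/3})\ge I(a)+d^{2/3}\cdot\frac{d-a}{d}\ge\log n+\sqrt{\log n},
\]
and we apply \eqref{eq:tail} to $G(d)$ with a union bound.

\emph{(P3).} A given vertex has degree at most $b$ in $G(d)$ with probability $n^{-0.9+o(1)}$, even if we ignore its edges to four specified vertices. So the expected number of such vertices is $n^{0.1+o(1)}$. The expected number of paths of length at most $4$ in $G(d+1)$ joining two of them, together with cycles of length at most $4$ through one, is at most $n^{-0.8+o(1)}$.

\emph{(P4).} Let $x=s/n$. The expected number of $s$-sets spanning at least $t$ edges of $G(d+1)$ is at most $(e/x)^s\big(exs(d+1)/(2t)\big)^t$. For $t\ge4s\max\{1,d\sqrt x\}$, this is at most $(e/x)^s(0.35\sqrt x)^{4s}\le(x/20)^s$. For $s\le\sqrt n$ and $t\ge1.1s$, it is at most $n^{-0.04s}$. Now sum over $s$.

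\emph{(P5).} In each of $G(d)$ and $G(d+1)$, the probability that $e(A,B)$ differs from its mean by more than $9n\sqrt d$ is at most $e^{-10n}$. There are at most $4^n$ pairs $A,B$. \qed

\subsection{Proof of Lemma \ref{lem:S}}

We first show that every set $T$ of at most $n^{0.3}$ vertices satisfies
\begin{equation}\label{eq:overlap}
\sum_{v\in T}\big|N(v)\cap N[T\setminus\{v\}]\big|\le2.5|T|.
\end{equation}
Let $T'$ be the set of vertices outside $T$ with at least two neighbors in $T$. The left side equals $2e(T)+e(T,T')$. Since $|T'|\le e(T,T')/2\le5d|T|$, property (P4) gives $e(T)+e(T,T')\le1.1\big(|T|+e(T,T')/2\big)$. This implies \eqref{eq:overlap}.

\medskip\noindent\textbf{The closure.}
Start with $S$ equal to the set $S_0$ of low vertices. While some vertex violates (S1) with respect to the current $S$, add it to $S$. Consider any moment at which $|S|\le n^{0.3}$. By \eqref{eq:overlap}, at most $|S|/4$ vertices have been added with at least 10 neighbors in $N[S]$.

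Every other added vertex had, when it was added, at least $\xi b-10\ge\xi b/2$ edges that had heavy colors and did not meet $S$. No edge is counted twice in this way, and each heavy color supplies at most $2\xi^2k$ such edges. There are at most $20d|S|/k$ heavy colors. So the number of these vertices is at most $80\xi d|S|/b\le|S|/10$. Hence $|S|\le2|S_0|\le2n^{0.2}$ throughout, and the process ends with (S1) satisfied.

\medskip\noindent\textbf{The owned edges.}
By \eqref{eq:overlap}, we can order $S\setminus S_0$ as $v_1,v_2,\ldots$ so that each $v_i$ has at most two neighbors in $N[\{v_1,\ldots,v_{i-1}\}]$. By (P3), each $v_i$ has at most one neighbor in $N[S_0]$. Place the low vertices first in the order, and let each of them own all its edges. Let $v_i$ own its edges to vertices outside $N[S_0\cup\{v_1,\ldots,v_{i-1}\}]$. Then (S2) holds, using (P3) for pairs of low vertices. In particular, the sets $E_v$ are disjoint. By \eqref{eq:ka},
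\[
|E_{v_i}|\ge b-3\ge a+1\ge2k+1.
\]

\medskip\noindent\textbf{Hall's condition.}
We claim that the edges owned by any $T\subseteq S$ have at least $2|T|$ colors. If not, then $\sum_{v\in T}|E_v|\le k(2|T|-1)$, and $|E_v|\le\ell(2|T|-1)$ for every $v\in T$. Write $T_0=T\cap S_0$ and $T_1=T\setminus S_0$.

If $|T_0|\ge b$, then $T_0$ is a bottleneck. Indeed, deleting $T_1$ preserves the first inequality, and the degrees in $T_0$ are at most $b\le2|T_0|-1$. If $|T_0|<b$, the first inequality gives $|T_1|\le2k|T_0|\le d^2$. By (P2), we can replace $T_1$ with equally many vertices of degree at most $a$ from outside $T_0$. The new set consists of low vertices and satisfies \eqref{eq:bottleneck}, so it is a bottleneck. Both cases are impossible, which proves the claim.

\medskip\noindent\textbf{The fractional selection.}
Let $T$ be the set of vertices of degree below $2k$, and let $\sigma=\sum_{v\in T}(2k-\deg(v))$. These vertices are low. If $\sigma\ge k$, then $T$ satisfies the first inequality in \eqref{eq:bottleneck}, so it must violate the second, and hence $|T|<2k/\ell$. Each term of $\sigma$ is at most $d^{2/3}$, by (P2) and \eqref{eq:ka}. So in every case
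\[
\sigma/k\le1+2d^{2/3}/\ell.
\]

Consider the network in which each $v\in S$ receives at most 2 units from a source, passes them to colors along its owned edges, and each color sends at most 1 unit to a sink. By the claim, the maximum flow is $2|S|$. Giving each edge of $E_v$ the weight $1/\max\{k,|E_v|/2\}$ defines a flow of value $2|S|-\sigma/k$, in which color $c$ carries at most $n_c/k$.

Augment this to a maximum flow. Augmenting paths never decrease the flow from a color to the sink, so the result is a fractional selection with $\sum_cz_c\le\sigma/k$. By integrality of flows, it is a convex combination of selections. Perturb the coefficients to dyadic rationals, increasing $\sum_cz_c$ by at most 1. This gives (S3). \qed

\subsection{Proof of Lemma \ref{lem:H}}

We weight the edges of $G-S$, round those weights, and then round the fractional selection. Both roundings remove one binary digit at a time, with the local lemma controlling each step. Repeated halving of this kind was used by Alon \cite{Alon}, and the alternating trails in Step 3 are a form of dependent rounding \cite{GKPS}. Sparse rainbow subgraphs are also obtained from the local lemma in \cite{KLS,AHP}, where the colors are plentiful.

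\subsubsection{Step 1: the weights}

Call a color \emph{good} if it is not heavy and $z_c\le\e\xi^2/2$. By (S3), the colors with $z_c>\e\xi^2/2$ account for at most $4(\ell+d^{2/3})/(\e\xi^2)\le d/D$ edges at any vertex. A good color satisfies
\begin{equation}\label{eq:good}
1-y_c\ge\xi^2
\qquad\text{and}\qquad
1-n_c/k\le1-y_c+z_c\le(1+\e/2)(1-y_c).
\end{equation}

For an edge $e$ of $G-S$ with a good color, put $x_e=1/d$ if both ends are normal, and $x_e=1/\deg(v)$ if $v$ is its only abnormal end. Put $x_e=0$ for all other edges. Since $S$ contains the low vertices, $x_e\le1/b$. By (S1) and (P1), at most $2\xi b$ of the edges at a vertex $v\notin S$ lead to $S$, lead to an abnormal vertex, or have a color that is not good. It follows that $\sum_{e\ni v}x_e=1+O(\xi)$, whether or not $v$ is normal.

Write $c(e)$ for the color of $e$. Let $w_e=x_e/(1-y_{c(e)})$ if $x_e>0$, and $w_e=0$ otherwise. The division compensates for the chance that $S$ will take the color. We have $w_e\le1/(b\xi^2)\le1/D$. We will follow three kinds of sums, which by \eqref{eq:ka} and \eqref{eq:good} initially satisfy
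\begin{align}
\sum_{e\ni v}(1-y_{c(e)})w_e&=1+O(\xi)&&\text{for each }v\notin S,\label{eq:t1}\\
\sum_{c(e)=c}w_e&\le\frac kb\Big(1+\frac\e2\Big)\le\frac{1-\e/2}{2}&&\text{for each good }c,\label{eq:t2}\\
\sum_{e\ni v,\ c(e)=c}w_e&\le\frac{\ell}{b\xi^2}\le\frac1D&&\text{for each }v\text{ and }c.\label{eq:t3}
\end{align}

Call an edge \emph{ordinary} if both its ends are normal and its color does not appear on an edge meeting $S$. Ordinary edges have weight $1/d$, and all but at most $11n/d^9$ edges of $G$ are ordinary. Finally, round each weight down to a multiple of $2^{-J}$, where $J=\lceil10\log_2n\rceil$. The effect on all our estimates is negligible.

\subsubsection{Step 2: rounding the weights}

For $\tau=2^{-J},2^{-J+1},\ldots,1/(2D)$ in turn, change each weight that is an odd multiple of $\tau$ by $\pm\tau$, with independent uniform signs. For each sum in \eqref{eq:t1}--\eqref{eq:t3}, the bad event is that it changes by more than $\tau^{0.4}$. We condition at each stage on avoiding all bad events.

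To justify this, note that the total change in a sum is at most $\sum_\tau\tau^{0.4}\le4D^{-0.4}$, so every sum stays below 2. The coefficients of edges of positive weight lie in $[\xi^2,1]$, and each positive weight is at least $\tau$. Thus a sum involves at most $2/(\xi^2\tau)\le\tau^{-2}$ signs, and the squares of its increments add up to at most $2\tau$. By Hoeffding's inequality, each bad event has probability at most
\[
p_\tau=2\exp(-\tau^{-0.2}/4).
\]
Each sign is involved in five bad events, so Lemma \ref{lem:LLL} applies.

At the end, every weight is $0$ or $1/D$. Let $H_0$ be the graph on $V\setminus S$ formed by the edges of weight $1/D$. It satisfies (H2), by \eqref{eq:t2} and \eqref{eq:t3}. We now show that \whp\ it is well distributed.

First consider the total weight between disjoint sets $A,B\subseteq V\setminus S$. By (P5), it is initially within $n/D$ of $|A||B|/n$. The total weight of all edges is always at most $n/\xi^2$. So before conditioning, stage $\tau$ changes the weight between $A$ and $B$ by more than $n\tau^{0.4}$ with probability at most $2\exp(-n\tau^{-0.2}\xi^2/2)\le e^{-4n}$. At most $5n\tau^{-2}$ bad events involve any sign, so conditioning multiplies this probability by at most $e^n$. A union bound over all pairs and stages shows that \whp
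\begin{equation}\label{eq:disc}
e_{H_0}(A,B)=D|A||B|/n+O(D^{0.6}n)\qquad\text{for all such }A,B.
\end{equation}

Next, fix $t$ ordinary edges. Without conditioning, a stage preserves the expectation of the product of their weights. By Lemma \ref{lem:LLL}, conditioning multiplies it by at most $e^{20p_\tau t}$. Since $\sum_\tau20p_\tau\le\log2$, all $t$ edges lie in $H_0$ with probability at most $(2D/d)^t$.

Let $X$ be a set of $xn$ vertices. If $x\le d^{-2}$, then (H4) follows from (P4). Otherwise $e_G(X)\le4d\sqrt x\,|X|$. With $t=\lceil|X|(20+100Dx^{1/4})\rceil$, the probability that $X$ spans at least $t$ ordinary edges of $H_0$ is at most
\[
\left(\frac{8eD\sqrt x\,|X|}{t}\right)^t\le\left(\frac{x^{1/4}}4\right)^{20|X|}.
\]
There are at most $(e/x)^{|X|}$ sets of this size, so \whp\ this happens for no $X$. Fewer than $|X|$ edges of $G$ are not ordinary, and hence $H_0$ satisfies (H4). Fix an outcome with all these properties.

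\subsubsection{Step 3: rounding the selection}

For $v\notin S$, let $a_{vc}$ be the number of edges of color $c$ at $v$ in $H_0$, divided by $D$. By \eqref{eq:t1} and Step 2,
\[
g_v:=\sum_ca_{vc}(1-y_c)=1+O(\xi).
\]
We also have $\sum_ca_{vc}\le2/\xi^2$ and $a_{vc}\le D^{-1/3}$, so $\sum_ca_{vc}^2\le\xi^4$. From now on the $a_{vc}$ are fixed, and the $y_c$ vary.

Suppose that all weights in the current fractional selection are multiples of $\tau$, where $\tau\le1/2$ is a power of two. View each owned edge whose weight is an odd multiple of $\tau$ as joining its owner to its color. In this bipartite multigraph, every vertex of $S$ has even degree. So the edges split into closed trails and open trails, where each color of odd degree is an end of exactly one open trail, and there are no other ends.

Along each trail, add and subtract $\tau$ alternately, starting with an independent uniform sign. All weights become multiples of $2\tau$, and the weight of each $E_v$ is unchanged. The value $y_c$ changes only if $c$ is an end of a trail. In that case it was an odd multiple of $\tau$, so it stays in $[0,1]$.

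A trail with ends $c,c'$ changes $g_v$ by $\pm\tau(a_{vc}-a_{vc'})$. The squares of these increments add up to at most $\tau^2\xi^4$. So $g_v$ changes by more than $\tau\xi$ with probability at most $2\exp(-\xi^{-2}/2)$. This event involves at most $2D/\xi^2$ trails, and each trail affects at most $2D$ of the sums $g_v$. By Lemma \ref{lem:LLL}, we can choose the signs so that no such event occurs.

Repeating this up to $\tau=1/2$ gives a selection, and changes each $g_v$ by at most $\xi$. Obtain $H$ from $H_0$ by deleting every edge whose color is used in the selection. Then $\deg_H(v)=Dg_v$, which gives (H1). Properties (H2) and (H4) are inherited. At most $D|S|$ edges were deleted, so (H3) follows from \eqref{eq:disc}.

It remains to build $\cQ$. Go through $S$ in order. If $v$ is the head of an edge that has already been kept, keep one of its two selected edges. Otherwise keep both. By (S2), the kept edges form a forest in which every vertex of $S$ has degree two and every other vertex has degree at most one. Its paths form $\cQ$. \qed

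\subsection{Proof of Lemma \ref{lem:paths}}

We use the following case of the ``nibble with reserves'' theorem of Delcourt and Postle. It places no restriction on the number of vertices, which matters because $D$ may be bounded.

\begin{theorem}\label{thm:DP}
(See \cite{DP}, as stated in \cite{DP2}, Theorem 2.8.) There is $\alpha>0$ such that the following holds for all sufficiently large $\Delta$. Let $\cH_1$ and $\cH_2$ be edge-disjoint $3$-uniform hypergraphs with $V(\cH_1)\cap V(\cH_2)=A$, whose union has all codegrees at most $\Delta^{29/30}$. Suppose that:
\begin{itemize}
\item in $\cH_1$, all degrees are at most $\Delta$, and the vertices of $A$ have degree at least $(1-\Delta^{-1/30})\Delta$;
\item in $\cH_2$, every edge has exactly one vertex in $A$, the vertices of $A$ have degree at least $\Delta^{1-\alpha}$, and all other vertices have degree at most $\Delta$.
\end{itemize}
Then $\cH_1\cup\cH_2$ has a matching that covers $A$.
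\end{theorem}

The statement remains true when $\alpha$ is decreased, so we may take $\alpha\le1/100$. Then $L\le D^{1/300}$. Let $Z$ be the set of endpoints of $\cQ$. By (S1), every vertex of $H$ has fewer than 10 neighbors in $Z$.

\subsubsection{Step 1: partitioning the vertices}

Assign each vertex of $V\setminus(S\cup Z)$ independently and uniformly to one of the classes $V_1,\ldots,V_L$. We call $V_1,\ldots,V_{L-2}$ the \emph{layers}, and $V_2,\ldots,V_{L-3}$ the \emph{middle layers}. Set
\[
U=V_1\cup V_{L-2}\cup V_{L-1}\cup V_L,\qquad W=V_L.
\]
We claim that the partition can be chosen so that every vertex of $H$ has $(1+O(\xi))D/L$ neighbors in each class, and every color has
\begin{description}
\item[(C1)] at most $(1-\e/4)D/L$ edges of $H$ that join consecutive layers or join $Z$ to $V_1$;
\item[(C2)] at most $(1-\e/4)D/L$ edges of $H$ that meet $V_{L-1}$;
\item[(C3)] at most $10D/L^2$ edges of $H$ inside $U$.
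\end{description}
By (H2), these three counts have expectations at most $(1-\e/3)D/L$, $(1-\e/3)D/L$ and $8D/L^2$. So it suffices that every count in the claim is within $D^{0.9}$ of its mean. Moving one vertex changes a neighbor count by at most 1, and a color count by at most the degree of that vertex in that color. In either case the squares of these bounds add up to at most $D^{5/3}$. By McDiarmid's inequality, each count fails with probability at most $\exp(-D^{0.1})$. Each failure shares variables with at most $D^3$ others, so Lemma \ref{lem:LLL} proves the claim.

Fix such a partition. Counting the edges of $H$ at $W$ shows that $|W|\ge n/(3L)$.

\subsubsection{Step 2: partitioning the colors}

Give each color independently one of four types. It has type $+$ with probability $1/(4L)$, type $-$ with probability $1/(4L)$, and type \emph{linking} with probability $L^{-1/4}$. Otherwise it has type \emph{main}, which happens with some probability $\rho\ge1-\e/10$.

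Each linking color picks at most one of its edges in $H[U]$, taking each with probability $L^2/(10D)$. This is possible by (C3). Let $\Gamma$ be the graph on $U$ formed by the picked edges. It is rainbow, and each edge of $H[U]$ belongs to it with probability $q=L^{7/4}/(10D)$. For any fixed set of edges, the number that belong to $\Gamma$ is a sum of independent indicators, one for each color.

We require the following.
\begin{description}
\item[(T1)] For each vertex $v$ of $H$, each class $V_i$, and each of the types main, $+$ and $-$, the number of $H$-edges of that type from $v$ to $V_i$ is $(1+O(\xi))\pi D/L$. Here $\pi$ is the probability of the type.
\item[(T2)] Every vertex of $U$ has at least $L^{3/4}/20$ neighbors in $W$ in the graph $\Gamma$.
\end{description}
For (T1), it suffices that the count is within $D^{0.9}$ of its mean, and Hoeffding's inequality applies by (H2). In (T2) the mean is at least $0.09L^{3/4}$, and the Chernoff bound applies. Each bad event has probability at most $p=\exp(-L^{1/2})$, and shares variables with at most $D^3$ others. So we may condition on (T1) and (T2). There are at most $4Ln$ bad events, so the conditioning multiplies any probability by at most $\exp(16pLn)\le\exp(n/D^6)$.

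We now verify (iii). Let $A,B\subseteq U$ be disjoint sets of size $h$. By (H3), $e_H(A,B)\ge Dh^2/(2n)$. Before conditioning, $\Gamma$ has no edge between them with probability at most
\[
\exp\big(-qDh^2/(2n)\big)\le\exp\big(-L^{1/4}h/20\big).
\]
There are $\exp(O(h\log L))$ such pairs. So $\Gamma$ fails to be $h$-joined with probability at most $e^{-h}$.

Next let $X\subseteq U$ have size $xn\le2(C_0+3)h$. We want
\begin{equation}\label{eq:sparse}
e_\Gamma(X)\le L^{1/2}|X|.
\end{equation}
For $x<D^{-5}$, this follows from (H4). For larger $x$, we first note that $e_H(X)=O(DL^{-3/2})|X|$. This follows from (H4) if $x<D^{-0.1}$, and otherwise from (H3), applied to a bipartition of $X$ that cuts at least half of its edges. Thus $e_\Gamma(X)$ has mean $O(L^{1/4})|X|$, and \eqref{eq:sparse} fails with probability at most $\exp(-L^{1/2}|X|)$. There are at most $(eD^5)^{|X|}$ sets of each size in this range. So the total failure probability is at most $\exp(-n/D^5)$.

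Both failure probabilities remain $o(1)$ after conditioning. Fix an outcome in which (T1), (T2) and \eqref{eq:sparse} hold and $\Gamma$ is $h$-joined. Suppose that a set $Y\subseteq U$ with $|Y|\le2h$ has $|N_\Gamma(Y)\cap W|<(C_0+2)|Y|$. Then $X=Y\cup(N_\Gamma(Y)\cap W)$ has at most $(C_0+3)|Y|$ vertices. By (T2) it spans at least $L^{3/4}|Y|/40$ edges, contradicting \eqref{eq:sparse}. This proves (iii).

\subsubsection{Step 3: covering the other vertices}

Give each vertex $v$ in a layer two copies, $v^+$ and $v^-$. Let $A$ consist of $Z$ and both copies of every vertex in the middle layers. Each edge of $H$, of color $c$ say, contributes at most one triple, as follows.

If $c$ has type main, then an edge $uv$ with $u\in V_i$ and $v\in V_{i+1}$, where $1\le i\le L-3$, contributes $\{u^+,v^-,c\}$ to $\cH_1$. An edge $zu$ with $z\in Z$ and $u\in V_1$ contributes $\{z,u^+,c\}$ to $\cH_1$.

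If $c$ has type $s\in\{+,-\}$, then an edge $vu$ with $v$ in a middle layer and $u\in V_{L-1}$ contributes $\{v^s,u,c\}$ to $\cH_2$. If $s=+$, an edge $zu$ with $z\in Z$ and $u\in V_{L-1}$ contributes $\{z,u,c\}$ to $\cH_2$.

The vertex sets of these hypergraphs meet exactly in $A$. Put $\Delta=(1+D^{-1/25})\rho D/L$. We check the hypotheses of Theorem \ref{thm:DP}.
\begin{itemize}
\item All codegrees are at most $D^{2/3}\le\Delta^{29/30}$, by (H2).
\item Every color has degree at most $\Delta$, by (C1) and (C2).
\item Every other vertex of $\cH_1$ has degree $(1+O(\xi))\rho D/L$, by (T1) and the bound on neighbors in $Z$. This lies between $(1-\Delta^{-1/30})\Delta$ and $\Delta$.
\item In $\cH_2$, every vertex of $A$ has degree at least $D/(5L^2)\ge\Delta^{1-\alpha}$, and every vertex of $V_{L-1}$ has degree at most $0.6D/L\le\Delta$, again by (T1).
\end{itemize}

So there is a matching that covers $A$. It corresponds to a rainbow set $M$ of edges of $H$ that uses no linking color. In $M$, every vertex of a middle layer has degree two, every vertex of $Z$ is joined to exactly one vertex, which lies in $U$, every vertex of $U$ has degree at most one, and $W$ is untouched.

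Let $\cP=M\cup\cQ$. A cycle in $\cP$ would have to avoid $U$, hence $Z$, and hence $S$, so it would lie in the middle layers. A vertex in its highest layer would then have two neighbors in the layer below, which the matching forbids. Thus $\cP$ is a family of paths satisfying (ii). Property (i) holds because $\cQ$, $M$ and $\Gamma$ are rainbow and use disjoint sets of colors. \qed

\subsection{Proof of Lemma \ref{lem:link}}

We join the paths into a single path using few vertices of $U$, and then close it through the rest of $U$. The second step uses a theorem of Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov. A graph on $N\ge3$ vertices is a \emph{$C_0$-expander} if it is $N/(2C_0)$-joined, and $|N(Y)\setminus Y|\ge C_0|Y|$ whenever $|Y|<N/(2C_0)$.

\begin{theorem}\label{thm:expander}
(See \cite{DMMPS}, Theorem 7.1.) If $C_0$ is sufficiently large, then any two vertices of a $C_0$-expander are the endpoints of a Hamilton path.
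\end{theorem}

The first step uses the extendability method of Glebov, Johannsen and Krivelevich, in which unused branches can be rolled back (see also \cite{DKN}). Let $K=C_0+2$. A subgraph $F\subseteq\Gamma$ of maximum degree at most $K$ is \emph{extendable} if every $Y\subseteq U$ with $1\le|Y|\le2h$ satisfies
\begin{equation}\label{eq:ext}
|N_\Gamma(Y)\setminus V(F)|\ge(K-1)|Y|-\sum_{v\in Y\cap V(F)}(\deg_F(v)-1).
\end{equation}

\begin{lemma}\label{lem:ext}
(See \cite{Gle}, Lemmas 5.2.6--5.2.8, or \cite{Mon}, Section 3.) Let $\Gamma$ be an $h$-joined graph on $U$, and let $F$ be extendable.
\begin{description}
\item[(a)] Suppose that $|U|\ge|V(F)|+(2K+3)h+1$. If $v\in V(F)$ and $\deg_F(v)<K$, then some new leaf can be attached to $v$ so that the result is extendable.
\item[(b)] Deleting a leaf of $F$ leaves an extendable subgraph.
\item[(c)] Adding an edge of $\Gamma$ between two vertices of $F$ of degree less than $K$ gives an extendable subgraph.
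\end{description}
\end{lemma}

Let $X$ be the set of endpoints of $\cP$. By Lemma \ref{lem:paths}, the graph on $X$ with no edges is extendable. We take this as the initial $F$. We maintain that $F$ is extendable, and that $\cP\cup F$ is a family of disjoint paths whose endpoints are isolated vertices of $F$.

Suppose that there are $t\ge2$ paths. Let $s=\min\{h,\lfloor t/2\rfloor\}$, and choose two groups of $s$ endpoints, with all $2s$ endpoints on different paths. Let $r\ge0$ be least such that $2^rs\ge h$. Using (a), grow disjoint complete binary trees of depth $r$ from the chosen endpoints. This adds at most $8h$ vertices.

Each group now has at least $h$ vertices at depth $r$, so an edge of $\Gamma$ joins two such vertices from different groups. Add this edge by (c). Then use (b) to delete all new vertices except those on the resulting path between two roots. We have merged two paths, at a cost of $2r$ vertices.

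We have $r=0$ when $t\ge2h$, and $r\le1+\log_2(3h/t)$ otherwise. So the total cost of all the merges is at most
\[
\sum_{t=2}^{2h}2\Big(1+\log_2\frac{3h}{t}\Big)\le13h.
\]
Thus $|V(F)|\le|X|+21h$ at all times. Since $|U|-|X|\ge|W|\ge n/(3L)$, which is much larger than $Kh$, every use of (a) is justified.

We end with a single path $P$, whose endpoints $u,v$ are isolated in $F$. Let $U'=(U\setminus V(F))\cup\{u,v\}$. This consists of $u$, $v$ and all the vertices not on $P$, and $|U'|\ge n/(4L)\ge2C_0h$.

We claim that $\Gamma[U']$ is a $C_0$-expander. It is $h$-joined, and therefore $|U'|/(2C_0)$-joined. If $Y\subseteq U'$ and $|Y|\le2h$, then \eqref{eq:ext} gives $Y$ at least $(K-2)|Y|=C_0|Y|$ neighbors in $U'\setminus Y$. If $2h<|Y|<|U'|/(2C_0)$, then joinedness gives it at least $|U'|-|Y|-h\ge C_0|Y|$ such neighbors. This proves the claim.

By Theorem \ref{thm:expander}, $\Gamma[U']$ has a Hamilton path from $u$ to $v$. Together with $P$, it forms the required cycle. \qed

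\section{Concluding remarks}\label{sec:end}

Theorem \ref{thm:main} reduces a statement about all bounded colorings to a condition on the vertices of smallest degree. The main case that it leaves open is that of colorings with no local bound, when $k$ is a large multiple of $\log n$. A single color can then occupy a substantial fraction of the edges at a vertex. Our rounding steps lose their concentration, and a small random set need not span a rainbow expander. Chakraborti, Christoph, Hunter, Montgomery and Petrov \cite{CCHMP} have handled large monochromatic stars in an approximate problem for dense graphs, and their method may be useful here.

\begin{question}
Is it true that \whp, for all $m$ and all $\ell\le k\le\log^2n$, the graph $G_m$ belongs to $\AR_{k,\ell}$ whenever it has no $(k,\ell)$-bottleneck?
\end{question}

Even for proper colorings, larger $k$ appears to need more precise tools. At the hitting time, the proportion of spare colors can be as small as order $\sqrt{(\log n)/k}$, while our argument needs it to exceed a small negative power of $k$. It would be interesting to know how large $k$ can be before an obstruction other than a bottleneck appears.

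\end{document}
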